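\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\essinf}{\operatornamewithlimits{ess\,inf}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\dM}{\,d\la M\ra}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Mean-variance Hedging Under Partial Information\\ Without Dynamic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mania, Tevzadze and Toronjadze proved that the value function of mean-variance hedging under partial information is a quadratic polynomial whose coefficients solve a triangular system of backward stochastic differential equations, and that the optimal filtered wealth solves a linear forward equation. We give a short, self-contained proof under the same hypotheses. The coefficients are written explicitly in terms of two orthogonal projections taken at time zero, and the equations then follow by integration by parts. The argument also gives uniqueness for the system without the extra hypothesis used for this in the original paper.
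\end{abstract}

\section{Introduction}

A hedger who sees only part of the market may have to trade an asset whose price is not adapted to the available information. For quadratic loss this problem was solved by Mania, Tevzadze and Toronjadze \cite{MTT}. Our aim is a simpler proof of their main theorem.

Fix $T<\infty$ and two filtrations $G=(G_t)_{t\le T}$ and $F=(F_t)_{t\le T}$ on $(\Omega,F_T,P)$, both satisfying the usual conditions, with $G_t\subseteq F_t$. The price is a continuous $F$-semimartingale
\begin{equation}\label{str}
S_t=S_0+M_t+\int_0^t\lambda_u\dM_u,\qquad \int_0^T\lambda_u^2\dM_u<\infty\quad\text{a.s.},
\end{equation}
where $M$ is a continuous local martingale with $M_0=0$. Given a capital $x\in\mathbb R$ and a claim $H\in L^2(F_T)$, the problem is
\begin{equation}\label{mvh}
\text{to minimize}\quad E\Big(x+\int_0^T\pi\,dS-H\Big)^2\quad\text{over}\quad\pi\in\Pi(G),
\end{equation}
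where $\Pi(G)$ is the space of $G$-predictable strategies defined in Section 2.

For a martingale price, restricted information was treated by Di Masi, Platen and Runggaldier \cite{DPR} and by Schweizer \cite{Sch}. Pham \cite{Ph} allowed a drift, with $S$ adapted to $G$. In \cite{MTT} the price need not be $G$-adapted, and the hypotheses are these:

\smallskip
A) $\lambda$ and $\la M\ra$ are $G$-predictable;

B) every $G$-martingale is an $F$-local martingale;

C) every $F$-local martingale is continuous;

D) some equivalent local martingale measure for $S$ has a density process $Z$ satisfying the reverse H\"older inequality $E(Z_T^2|F_\tau)\le KZ_\tau^2$, with one constant $K$ for all stopping times $\tau\le T$.
\smallskip

Under A)--D), problem (\ref{mvh}) reduces to a problem in $G$-adapted terms. Theorem 4.1 of \cite{MTT} says that the value function of the reduced problem is
$$
V^H(t,z)=V_t(0)-2V_t(1)z+V_t(2)z^2,
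$$
gives backward stochastic differential equations (BSDEs) for the coefficients, and gives a linear equation for the optimal filtered wealth. The proof there is by dynamic programming. It regularizes families of essential infima, decomposes the resulting submartingales, and identifies their drifts by a differentiation lemma from \cite{MT} and BMO estimates. Existence of optimal strategies is imported from \cite{DMSSS}. For complete information, the dynamic approach is developed for general semimartingales in \cite{CK} and \cite{JMSS}.

We use none of these steps. Let $X$ be the optimal filtered wealth, $Y_t$ the conditional expectation of the terminal hedging error given $G_t$, and $J_t$ the conditional cost that remains at time $t$. Let $X^0,Y^0$ be the same processes for $x=1$, $H=0$. We show that
\begin{equation}\label{idea}
V(2)=\frac{Y^0}{X^0},\qquad V^H(t,z)=J_t+2Y_t(z-X_t)+V_t(2)(z-X_t)^2 .
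\end{equation}
The coefficients are thus continuous semimartingales by construction, and one pair of identities, (\ref{key}) below, gives their equations together with the optimal strategy.

Several ingredients are known. Writing a Riccati solution as the adjoint process divided by the optimal state is a classical idea of linear-quadratic control; for random coefficients see Tang \cite{Tang} and Sun, Xiong and Yong \cite{SXY}. The closest work is the sequel \cite{MTT2} to \cite{MTT}. It contains the first-order condition, the quotient in (\ref{idea}) and the relation $Y=V(2)X-V(1)$, in a different normalization. However, it divides by $1-\rho^2$ (see Section 2 for $\rho$), so it assumes $\rho^2<1$ and a further integrability condition on the claim, and it passes through a family of problems started at stopping times. Our proof that $X^0>0$ adapts the Cauchy--Schwarz argument of Delbaen and Schachermayer \cite{DS}, which is also used in \cite{MTT2}. What we add is the observation that two problems at time zero, with the expansion (\ref{exp}) and the identities (\ref{key}), give the whole theorem with no restriction on $\rho$ or $H$. We also derive the estimates needed from \cite{DMSSS} and \cite{Kz} by applying It\^o's formula to one convex function. This is an instance of the Bellman function method for weighted inequalities; see, e.g., \cite{BO}.

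Section 2 collects notation and two auxiliary facts, which are proved in the Appendix. Section 3 contains the reduction and the first-order condition. Section 4 proves the main theorem and uniqueness, and Section 5 gives an example. Only textbook stochastic calculus \cite{J} and the projection theorem in Hilbert space are used without proof.

\section{Notation and auxiliary facts}

Put $\|\pi\|^2=E\int_0^T\pi^2\dM$. Equalities between integrands are understood $dP\dM$-a.e. The space $\Pi(G)$ consists of the $G$-predictable $\pi$ with
$$
\|\pi\|<\infty\qquad\text{and}\qquad E\Big(\int_0^T|\pi\lambda|\dM\Big)^2<\infty .
$$
By B) and C), every $G$-local martingale is a continuous $F$-local martingale. We always take continuous versions of conditional expectations.

\begin{prop}\label{est}
Assume {\rm C)} and {\rm D)}, and put $c=1/(2K)$. Then:

{\rm a)} $E\big(\int_0^T|\pi\lambda|\dM\big)^2\le4c^{-2}\|\pi\|^2$ for every predictable $\pi$;

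{\rm b)} $E\big[(\xi+\int_t^T\pi\,dS)^2\,|\,F_t\big]\ge c\,\xi^2$ for $\pi\in\Pi(G)$, $\xi\in L^2(F_t)$;

{\rm c)} $\|\pi\|^2\le(2+4c^{-2})\,E\big(x+\int_0^T\pi\,dS\big)^2$ for $\pi\in\Pi(G)$, $x\in\mathbb R$.
\end{prop}

Let $\wh M_t=E(M_t|G_t)$, defined by localization if $M_t$ is not integrable, and let
$$
\wh S_t=S_0+\wh M_t+\int_0^t\lambda\dM,\qquad \wh H_T=E(H|G_T).
$$

\begin{prop}\label{filt}
Assume {\rm A)--C)}. Then $\wh M$ is a $G$-local martingale, $d\la\wh M\ra=\rho^2\dM$ for a $G$-predictable $\rho$ with $\rho^2\le1$, and
\begin{equation}\label{proj}
E\Big(\int_0^T\pi\,dM\,\Big|\,G_T\Big)=\int_0^T\pi\,d\wh M
\end{equation}
for every $G$-predictable $\pi$ with $\|\pi\|<\infty$.
\end{prop}

In particular, for $\pi\in\Pi(G)$ the process $x+\int_0^t\pi\,d\wh S$ is the filtered wealth $E(x+\int_0^t\pi\,dS\,|\,G_t)$. By Doob's inequality, both the wealth and the filtered wealth have square integrable suprema.

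Let $h$ and $h^G$ be the integrands in the Galtchouk--Kunita--Watanabe (GKW) decompositions of $E(H|F_t)$ with respect to $M$ and $\wh M$. As in \cite{MTT}, put
$$
\tilde h=\rho^2\,\wh{h^G}-\wh h,
$$
where the hats denote $G$-predictable projections. By A), $\tilde h$ is the orthogonal projection of $\rho^2h^G-h$, for the norm $\|\cdot\|$, onto the $G$-predictable processes. Hence $\|\tilde h\|<\infty$, and for $\pi\in\Pi(G)$
\begin{equation}\label{th}
E\int_0^T\pi\tilde h\dM=E\int_0^T\pi(\rho^2h^G-h)\dM=E\Big[H\int_0^T\pi\,d(\wh M-M)\Big].
\end{equation}

We write $\simeq$ for equality up to the differential of a $G$-local martingale. If $U$ is a continuous $G$-semimartingale and $\varphi$ is the GKW integrand of its martingale part with respect to $\wh M$, put
$$
\Lambda U=\lambda U+\rho^2\varphi .
$$
This is linear in $U$, since $\Lambda U\dM=\lambda U\dM+d\la U,\wh M\ra$. If $dX=\pi\,d\wh S$, integration by parts gives
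\begin{equation}\label{prod}
d(UX)\simeq X\,dU+\pi\,\Lambda U\dM,\qquad \Lambda(UX)=X\Lambda U+\rho^2\pi U .
\end{equation}

\section{Separation principle. The first-order condition}

For $\xi\in L^2(G_t)$ and $\pi\in\Pi(G)$ define the reduced cost
$$
J^H_t(\xi,\pi)=E\Big[\Big(\xi+\int_t^T\pi\,d\wh S-\wh H_T\Big)^2+\int_t^T\big((1-\rho^2)\pi^2+2\pi\tilde h\big)\dM\,\Big|\,G_t\Big]
$$
and the value function
$$
V^H(t,\xi)=\essinf_{\pi\in\Pi(G)}J^H_t(\xi,\pi).
$$
The superscript $0$ refers to $H=0$, for which $\tilde h=0$ and $J^0_t\ge0$. The next result is Theorem 3.1 of \cite{MTT}.

\begin{theorem}\label{sep}
Under {\rm A)--C)},
$$
E\Big[\Big(\xi+\int_t^T\pi\,dS-H\Big)^2\Big|\,G_t\Big]=J^H_t(\xi,\pi)+E\big[(H-\wh H_T)^2|G_t\big].
$$
\end{theorem}

\begin{proof}
Let $\eta=\int_t^T\pi\,d(M-\wh M)$. The hedging error is the sum of the $G_T$-measurable variable $\xi+\int_t^T\pi\,d\wh S-\wh H_T$ and of $\eta-(H-\wh H_T)$. By (\ref{proj}) the latter has zero mean given $G_T$, so the cross term vanishes. By (\ref{proj}) and (\ref{th}),
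$$
E\eta^2=E\int_t^T(1-\rho^2)\pi^2\dM,\qquad -E\big[\eta(H-\wh H_T)\big]=E\int_t^T\pi\tilde h\dM .
$$
Replacing $\pi$ by $I_A\pi$ on $(t,T]$, with $A\in G_t$, shows that these two equalities also hold conditionally on $G_t$. Now expand the square.
\end{proof}

From now on A)--D) are in force. Call $\pi$ \emph{optimal} for $(x,H)$ if it minimizes $EJ^H_0(x,\cdot)$, or equivalently solves (\ref{mvh}).

\begin{cor}\label{exist}
Every $(x,H)$ has a unique optimal strategy. Moreover,
\begin{equation}\label{low}
J^0_t(\xi,\pi)\ge c\,\xi^2,\qquad \|\pi\|^2\le(2+4c^{-2})\,EJ_0^0(x,\pi).
\end{equation}
\end{cor}

\begin{proof}
By Proposition \ref{est} a) and c), $(\Pi(G),\|\cdot\|)$ is a Hilbert space, and $\pi\mapsto\int_0^T\pi\,dS$ is an isomorphism onto a closed subspace of $L^2(P)$. Project $H-x$ onto that subspace. The bounds (\ref{low}) are parts b) and c) combined with Theorem \ref{sep}.
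\end{proof}

With $(x,H)$ and $\pi\in\Pi(G)$ we associate the processes
$$
X_t=x+\int_0^t\pi\,d\wh S,\qquad Y_t=E(X_T-\wh H_T|G_t).
$$
When $\pi$ is optimal, we call $(\pi,X,Y)$ the \emph{optimal triple} for $(x,H)$.

\begin{prop}\label{focp}
A strategy $\pi\in\Pi(G)$ is optimal if and only if
\begin{equation}\label{foc}
\Lambda Y+(1-\rho^2)\pi+\tilde h=0 .
\end{equation}
In that case, for all $t\le T$, $\xi\in L^2(G_t)$ and $\theta\in\Pi(G)$,
\begin{equation}\label{exp}
J^H_t(X_t+\xi,\pi+\theta)=J^H_t(X_t,\pi)+2\xi Y_t+J^0_t(\xi,\theta).
\end{equation}
\end{prop}

\begin{proof}
Let $\pi\in\Pi(G)$ be arbitrary, and let $g$ be the left side of (\ref{foc}). By (\ref{prod}),
$$
Y_s\Big(\xi+\int_t^s\theta\,d\wh S\Big)-\int_t^s\theta\,\Lambda Y\dM,\qquad t\le s\le T,
$$
is a local martingale. Since $Y$ is a square integrable martingale and $\theta\in\Pi(G)$, the Cauchy--Schwarz inequality shows that both terms have integrable suprema. So this process is a martingale. Expanding the squares in $J^H_t$, we obtain (\ref{exp}) with the additional term
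$$
2E\Big[\int_t^T\theta g\dM\,\Big|\,G_t\Big]
$$
on the right. Take $t=0$ and $\xi=0$. This term is linear in $\theta$, while $J_0^0(0,\theta)$ is nonnegative and quadratic. Hence $\pi$ is optimal if and only if $E\int_0^T\theta g\dM=0$ for all $\theta\in\Pi(G)$. The choices $\theta=\operatorname{sgn}(g)I_{\{\la M\ra\le n\}}$ show that this means $g=0$.
\end{proof}

\section{Backward equations for the value function}

A solution of each equation below is a triple $(V(i),\varphi(i),L(i))$, in which $V(i)$ is a $G$-semimartingale, $\varphi(i)$ is $G$-predictable and $\wh M$-integrable, and $L(i)$ is a $G$-local martingale strongly orthogonal to $\wh M$. The first component determines the other two. Our main result is Theorem 4.1 of \cite{MTT}.

\begin{theorem}\label{main}
Let $H\in L^2(F_T)$ and assume {\rm A)--D)}. Then
\begin{equation}\label{tri}
V^H(t,z)=V_t(0)-2V_t(1)z+V_t(2)z^2,\qquad z\in\mathbb R,
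\end{equation}
where $c\le V(2)\le1$ and the coefficients solve the system
\begin{align}
dV(2)&=\frac{b^2}{a}\dM+\varphi(2)\,d\wh M+dL(2),& V_T(2)&=1,\label{v2}\\
dV(1)&=\frac{b\beta}{a}\dM+\varphi(1)\,d\wh M+dL(1),& V_T(1)&=\wh H_T,\label{v1}\\
dV(0)&=\frac{\beta^2}{a}\dM+\varphi(0)\,d\wh M+dL(0),& V_T(0)&=\wh H_T^2,\label{v0}
\end{align}
with
\begin{gather*}
a=1-\rho^2+\rho^2V(2),\qquad b=\lambda V(2)+\rho^2\varphi(2),\\
\beta=\lambda V(1)+\rho^2\varphi(1)-\tilde h .
\end{gather*}
The optimal strategy $\pi^*$ exists and is unique, and its filtered wealth $\wh X^*_t=x+\int_0^t\pi^*d\wh S$ solves the linear equation
\begin{equation}\label{cap}
\wh X^*_t=x-\int_0^t\frac ba\,\wh X^*\,d\wh S+\int_0^t\frac\beta a\,d\wh S .
\end{equation}
\end{theorem}

\begin{proof}
Let $(\pi^0,X^0,Y^0)$ be the optimal triple for $(1,0)$, and $(\pi^*,X,Y)$ the one for $(x,H)$, so that $X=\wh X^*$. They exist by Corollary \ref{exist}.

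\smallskip
\emph{Step 1: $X^0$ is strictly positive.}
Apply (\ref{exp}) to the first triple, with $\xi=-X^0_t$ and $\theta=-\pi^0$. This gives
\begin{equation}\label{xy}
X^0_tY^0_t=J^0_t(X^0_t,\pi^0).
\end{equation}
Put $p_t=P(X^0_T\ne0|G_t)$. From (\ref{low}), the Cauchy--Schwarz inequality and (\ref{xy}),
$$
c(X^0_t)^2\le X^0_tY^0_t,\qquad
(Y^0_t)^2\le p_t\,E[(X^0_T)^2|G_t],\qquad
E[(X^0_T)^2|G_t]\le X^0_tY^0_t .
$$
By continuity these hold for all $t$ simultaneously. Let $\tau>0$ be the first zero of $X^0$, with $\tau=\infty$ if there is none. For $t<\tau$ the three inequalities give
$$
c\le Y^0_t/X^0_t\le p_t\le1 .
$$
On $\{\tau\le T\}$ the third one gives $E[(X^0_T)^2|G_\tau]=0$, so $p_\tau=0$ there. As $p$ is continuous, $\tau=\infty$ a.s. Therefore
$$
V(2):=Y^0/X^0
$$
is a continuous semimartingale with values in $[c,1]$, and $V_T(2)=1$.

\smallskip
\emph{Step 2: the value function.}
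First, $V^0(t,\xi)=\xi^2V^0(t,1)$ for $\xi\in L^2(G_t)$. If $\xi$ and $1/\xi$ are bounded, this is the substitution $\theta\mapsto\xi\theta$ on $(t,T]$. In general, restrict to the $G_t$-measurable sets $\{1/n\le|\xi|\le n\}$, and take $\theta=0$ on $\{\xi=0\}$.

By (\ref{exp}) with $\xi=0$, and by (\ref{xy}), we have $V^0(t,X^0_t)=X^0_tY^0_t$. Hence $V^0(t,1)=V_t(2)$. Now apply (\ref{exp}) to the second triple with $\xi=z-X_t$, and take the essential infimum over $\theta$. With $J_t=J^H_t(X_t,\pi^*)$ we get
$$
V^H(t,z)=J_t+2Y_t(z-X_t)+V_t(2)(z-X_t)^2 .
$$
This is (\ref{tri}) with
\begin{equation}\label{coef}
V(1)=V(2)X-Y,\qquad V(0)=J+X\big(V(1)-Y\big).
\end{equation}
The terminal conditions follow from $Y_T=X_T-\wh H_T$ and $J_T=Y_T^2$. By its definition, $J$ is a continuous semimartingale with
$$
dJ\simeq-\ell\dM,\qquad \ell=(1-\rho^2)(\pi^*)^2+2\pi^*\tilde h .
$$
So $V(1)$ and $V(0)$ are continuous semimartingales too. Define $\varphi(i)$ and $L(i)$ by the GKW decompositions of the martingale parts. Then $b=\Lambda V(2)$ and $\beta=\Lambda V(1)-\tilde h$. Since $a\ge c$ and $\int_0^T(b^2+\beta^2)\dM<\infty$ a.s., all integrals in the theorem exist.

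\smallskip
\emph{Step 3: the equations.}
Let $(\pi,X,Y)$ denote for a moment either of the two triples, and put $U=V(2)X-Y$. Since $Y$ is a martingale, (\ref{prod}) and (\ref{foc}) give
\begin{equation}\label{key}
dU\simeq X\,dV(2)+b\pi\dM,\qquad \Lambda U-\tilde h=a\pi+bX .
\end{equation}

For the first triple, $U=0$ and $\tilde h=0$. The second identity gives $\pi^0=-bX^0/a$. The first, divided by $X^0$, then gives $dV(2)\simeq(b^2/a)\dM$, which is (\ref{v2}).

For the second triple, $U=V(1)$. The second identity reads
\begin{equation}\label{fb}
\beta=a\pi^*+bX .
\end{equation}
Solving for $\pi^*$ and integrating against $\wh S$ gives (\ref{cap}). The first identity becomes
$$
dV(1)\simeq\frac ba\,(bX+a\pi^*)\dM=\frac{b\beta}a\dM ,
$$
which is (\ref{v1}). Finally, (\ref{foc}) gives $\pi^*\Lambda(V(1)-Y)=\pi^*\beta+\ell$. Hence (\ref{coef}), (\ref{prod}) and (\ref{fb}) yield
$$
dV(0)\simeq\Big(-\ell+X\frac{b\beta}a+\pi^*\beta+\ell\Big)\dM=\frac{\beta^2}a\dM ,
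$$
which is (\ref{v0}).
\end{proof}

By (\ref{coef}), the processes $V(0)$ and $V(1)^2$ are of class (D), that is, their values at stopping times form uniformly integrable families. Theorem 4.2 of \cite{MTT} proves uniqueness in this class when $\int_0^T\lambda^2\rho^{-2}\dM$ is bounded, a condition which implies D). We show that D) is enough.

\begin{theorem}\label{uniq}
Assume {\rm A)--D)}. Let $\bar V(0),\bar V(1),\bar V(2)$ solve {\rm(\ref{v2})--(\ref{v0})}, with $\bar V(0)$ and $\bar V(1)^2$ of class {\rm(D)} and $\delta\le\bar V(2)\le1/\delta$ for a constant $\delta>0$. Then $\bar V(i)=V(i)$ for $i=0,1,2$.
\end{theorem}

\begin{proof}
Define $\bar a,\bar b$ from $\bar V(2)$ as in Theorem \ref{main}. Let $X$ be the stochastic exponential of $-\int(\bar b/\bar a)\,d\wh S$, and put $\pi=-\bar bX/\bar a$ and $Y=\bar V(2)X$. Then $dX=\pi\,d\wh S$, and (\ref{prod}) gives
$$
dY\simeq0,\qquad \Lambda Y=-(1-\rho^2)\pi,\qquad d(XY)\simeq-(1-\rho^2)\pi^2\dM .
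$$
So $\bar V(2)X^2+\int(1-\rho^2)\pi^2\dM$ is a nonnegative local martingale, hence a supermartingale. Let $\pi^n$ be $\pi$ set to zero after $\int\pi^2\dM$ reaches $n$. Optional stopping gives $EJ^0_0(1,\pi^n)\le\delta^{-2}$. By (\ref{low}) the norms $\|\pi^n\|$ are bounded, so $\pi\in\Pi(G)$. Consequently $Y$ is a square integrable martingale with $Y_T=X_T$. By Proposition \ref{focp}, $(\pi,X,Y)$ is the optimal triple for $(1,0)$, and so $\bar V(2)=V(2)$.

Next, $\Delta=\bar V(1)-V(1)$ satisfies $d\Delta\simeq(b/a)\Lambda\Delta\dM$. Since $\pi^0=-bX^0/a$, (\ref{prod}) shows that $\Delta X^0$ is a local martingale. It is of class (D) and vanishes at $T$, so $\Delta=0$. Then $\bar V(0)-V(0)$ is also a local martingale of class (D) that vanishes at $T$, hence it is zero.
\end{proof}

\section{A diffusion example}

Let $w^0,w$ be Brownian motions with constant correlation $\rho\in(-1,1)$. Let $F$ be generated by both and $G$ by $w$ alone, and let
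$$
dS_t=\sigma_t(\vartheta_t\,dt+dw^0_t),
$$
where $\sigma>0$ and $\vartheta$ are bounded and $G$-predictable. Conditions A)--C) are immediate, and D) holds with $Z=\mathcal E(-\int\vartheta\,dw^0)$. Here $\lambda=\vartheta/\sigma$ and $\wh M=\rho\int\sigma\,dw$.

Suppose that $\rho=0$ and that $\vartheta$ is deterministic, and put $k_t=\int_t^T\vartheta_s^2\,ds$. For $(x,H)=(1,0)$, condition (\ref{foc}) reads $\pi=-\lambda Y$. It is solved by
$$
Y^0_t=\frac1{1+k_0},\qquad X^0_t=\frac{1+k_t}{1+k_0},\qquad\text{so that}\qquad V_t(2)=\frac1{1+k_t}.
$$
If $k_0>0$, then $\int_0^T\lambda^2\rho^{-2}\dM=\infty$. Thus Theorem \ref{uniq} applies here, although the uniqueness condition of \cite{MTT} fails.

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition \ref{est}]
Dividing by $Z_0$, we may assume that $Z_0=1$. Girsanov's theorem and (\ref{str}) give $d\la Z,M\ra=-Z\lambda\dM$. Hence $d\la Z\ra\ge Z^2\lambda^2\dM$ by the Kunita--Watanabe inequality. Put
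$$
\Gamma_t=2E(Z_T^2|F_t)-Z_t^2 .
$$
Then $Z^2\le\Gamma\le Z^2/c$, $\Gamma_T=Z_T^2$, and $\Gamma+\la Z\ra$ is a local martingale.

Let $W_s=\xi+\int_t^s\pi\,dS$ for $s\in[t,T]$, so that $ZW$ is a local martingale. The process $R=(ZW)^2/\Gamma$ satisfies $cW^2\le R\le W^2$ and $R_T=W_T^2$. The function $u^2/\gamma$ is convex on $\{\gamma>0\}$, and its derivative in $\gamma$ is $-u^2/\gamma^2$. By It\^o's formula, the differential of the finite variation part of $R$ is therefore at least
$$
(ZW/\Gamma)^2\,d\la Z\ra\ \ge\ c^2W^2\lambda^2\dM .
$$
Since $\sup W^2$ is integrable, we may localize and pass to the limit, obtaining
\begin{equation}\label{bell}
c\,\xi^2+c^2E\Big[\int_t^TW^2\lambda^2\dM\,\Big|\,F_t\Big]\le E[W_T^2|F_t].
\end{equation}
This contains b).

For c), take $t=0$ and $\xi=x$. It\^o's formula for $W^2$ gives
$$
\|\pi\|^2=EW_T^2-x^2-2E\int_0^T\pi\lambda W\dM\le EW_T^2+\tfrac12\|\pi\|^2+2\|\lambda W\|^2,
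$$
and $\|\lambda W\|^2\le c^{-2}EW_T^2$ by (\ref{bell}).

For a), note that (\ref{bell}) with $W=1$ gives $E[\int_t^T\lambda^2\dM|F_t]\le c^{-2}$. Let $\|\pi\|<\infty$ and $B_t=\int_0^t|\pi\lambda|\dM$. By stopping and monotone convergence we may assume that $B$ is bounded. Fubini's theorem and optional projection give
$$
\|\lambda B\|^2=E\int_0^TE\Big[\int_t^T\lambda^2\dM\,\Big|\,F_t\Big]\,d(B_t^2)\le c^{-2}EB_T^2 .
$$
Hence $EB_T^2=2E\int_0^TB|\pi\lambda|\dM\le2c^{-1}\|\pi\|\,(EB_T^2)^{1/2}$, which proves a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{filt}]
For bounded $G_T$-measurable $\eta$, condition B) makes $E(\eta|G_t)$ a bounded $F$-martingale, so $E(\eta|F_t)=E(\eta|G_t)$. Testing against such $\eta$ gives $E(\zeta|G_T)=E(\zeta|G_t)$ for all $\zeta\in L^2(F_t)$.

Suppose first that $\la M\ra_T$ is bounded. Then $\wh M$ is a square integrable $G$-martingale and $\wh M_t=E(M_t|G_T)$. So (\ref{proj}) holds for simple $G$-predictable $\pi$. For these, Jensen's inequality gives
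$$
E\int_0^T\pi^2\,d\la\wh M\ra\le E\int_0^T\pi^2\dM .
$$
By a monotone class argument, the measure $dP\,d\la\wh M\ra$ is at most $dP\dM$ on the $G$-predictable $\sigma$-field. Let $\rho^2\le1$ be its density. The $G$-predictable increasing processes $\la\wh M\ra$ and $\int\rho^2\dM$ generate the same measure, so they coincide. Both sides of (\ref{proj}) are now continuous for $\|\cdot\|$, and the equality extends by density.

In general, stop $M$ at $\sigma_n=\inf\{t:\la M\ra_t\ge n\}\wedge T$, which is a $G$-stopping time by A). The projections of the stopped martingales are consistent, by (\ref{proj}) with $\pi=I_{[0,\sigma_n]}$, and together they define $\wh M$. Letting $n\to\infty$ gives the assertions.
\end{proof}

\end{document}
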